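\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Core tunnels and faces of Ford domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lackenby and Purcell conjectured that the core tunnel of a geometrically finite $(1;2)$--compression body is always dual to a face of the Ford domain. We show that this is false, and determine up to a constant factor how badly it can fail. Any arc of length $\ell$ from a cusp to itself is homotopic to a path of at most $7e^{\ell/2}$ edges dual to the Ford domain. We construct open sets of structures whose core tunnels are arbitrarily long and require more than $e^{\ell/2}/8$ such edges. We also construct tunnel number one knots in $S^3$ for which every unknotting tunnel satisfies the same lower bound. No tunnel of such a knot is an edge of the canonical decomposition.
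\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A hyperbolic 3--manifold with a rank two cusp has a preferred collection of geodesic arcs running from the cusp to itself: the edges dual to the faces of its Ford domain. For a one--cusped manifold of finite volume, these are the edges of the canonical decomposition of Epstein and Penner \cite{ep}. One would like to know which topologically defined arcs belong to this collection.

This problem has received particular attention for \emph{unknotting tunnels}, that is, properly embedded arcs whose exterior is a handlebody. Sakuma and Weeks conjectured that unknotting tunnels are canonical edges \cite{sw}. Heath and Song showed that at least one of the four tunnels of the $(-2,3,7)$ pretzel knot is not \cite{hs}. Cooper, Futer, and Purcell later found infinitely many manifolds having one canonical tunnel and one that is not canonical \cite{cfp}.

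Lackenby and Purcell studied the same problem in infinite volume \cite{lp}. Let $C$ be the $(1;2)$--compression body, which is a regular neighborhood of the union of a torus and an arc. The arc is called the \emph{core tunnel}. Their main theorem \cite[Theorem 5.10]{lp} concerns a real analytic path of minimally parabolic geometrically finite structures on $C$, starting at a structure whose Ford spine has one face. If at each time some compression disk misses the Ford spine, then the core tunnel is isotopic to a dual edge throughout. This theorem, together with computer experiments, led them to expect that no such hypothesis is needed.

\begin{conjecture}[{\cite[Conjecture 5.11]{lp}}]\label{conj:lp}
For every geometrically finite hyperbolic structure on $C$, some face of the Ford domain has its dual geodesic isotopic to the core tunnel.
\end{conjecture}

In this paper we disprove the conjecture, and find the bound that holds in its place. Let $\tau$ be an arc from a rank two cusp to itself, not homotopic into the cusp. Let $\ell(\tau)$ be the length of its geodesic representative, measured between the maximal horoballs at its two ends. Let $N(\tau)$ be the least number of dual edges in a path homotopic to $\tau$, where consecutive edges may be joined by any path in the cusp. Conjecture \ref{conj:lp} predicts that $N(\tau)=1$ for the core tunnel.

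\begin{theorem}\label{thm:main}
For every $L>0$, there is a nonempty open set of minimally parabolic geometrically finite structures on $C$ in which the core tunnel $\tau$ satisfies
\[
\ell(\tau)>L \qquad\text{and}\qquad N(\tau)>\tfrac18\, e^{\ell(\tau)/2}.
\]
In particular, Conjecture \ref{conj:lp} is false, even with homotopy in place of isotopy.
\end{theorem}

Apart from the constant, this is best possible. Core tunnels can be as far from dual edges as any arc in any manifold.

\begin{theorem}\label{thm:upper}
Let $M$ be a complete orientable hyperbolic 3--manifold with a rank two cusp, and let $\tau$ be an arc from this cusp to itself, not homotopic into the cusp. Then $N(\tau)\le 7e^{\ell(\tau)/2}$.
\end{theorem}

The construction also shows that the conjecture of Sakuma and Weeks cannot be repaired by asking only that \emph{some} tunnel of a knot be canonical, or be a path of boundedly many canonical edges.

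\begin{theorem}\label{thm:knots}
For every $L>0$, there is a hyperbolic knot in $S^3$ of tunnel number one, every unknotting tunnel $\tau$ of which satisfies $\ell(\tau)>L$ and $N(\tau)>\frac18 e^{\ell(\tau)/2}$.
\end{theorem}

These results concern homotopy classes. They do not address whether tunnels are isotopic to geodesics, which is the subject of Adams' question \cite{adams}, of \cite[Conjecture 1.1]{lp}, and of the higher genus examples of Burton and Purcell \cite{burton}. Arbitrarily long tunnels were first found by Cooper, Lackenby, and Purcell \cite{clp}.

Our starting point is an idea from \cite{cfp}. When one cusp of a two--cusped manifold is filled generically, whether the resulting tunnel is canonical depends on whether the original tunnel was the shortest arc between the cusps. We use the octahedral manifolds of Agol \cite{agol:small} to produce many arcs that tie for shortest. We then break the ties by Dehn filling, so that the corresponding horoballs grow steadily as one moves away from the tunnel. This forces a path of dual edges to advance in steps of bounded size. As in \cite{cfp}, knots in $S^3$ are obtained by filling both ends of a thickened torus. Theorem \ref{thm:upper} is proved by averaging over a family of curves. Its statement is analogous to the theorem of Dobkin, Friedman, and Supowit on short paths in planar Delaunay triangulations \cite{dfs}.

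\section{Background and preliminary material}\label{sec:prelim}

This section fixes notation for compression bodies and Ford domains. We then isolate a condition that forces $N(\tau)$ to be large, and show that it survives long Dehn fillings.

\subsection{Compression bodies}

The \emph{$(1;2)$--compression body} $C$ is $T^2\times[0,1]$ with a 1--handle attached to $T^2\times\{1\}$. The core of the handle, extended vertically to $\partial_-C=T^2\times\{0\}$, is the core tunnel. By standard 3--manifold topology \cite{hempel}, $C$ is the only compact, orientable, irreducible 3--manifold with fundamental group $\ZZ^2*\ZZ$. So a geometrically finite Kleinian group isomorphic to $\ZZ^2*\ZZ$ gives a structure on the interior of $C$. The structure is \emph{minimally parabolic} if every parabolic element is conjugate into $\pi_1(\partial_-C)$.

The following well known fact lets us recognize the core tunnel algebraically.

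\begin{lemma}\label{lemma:core}
Let $\Lambda=\pi_1(\partial_-C)$, and suppose $\pi_1(C)=\Lambda*\langle\gamma\rangle$. Then the core tunnel, closed up by a path in $\partial_-C$, represents an element of $\Lambda\gamma^{\pm1}\Lambda$.
\end{lemma}

\begin{proof}
The element $g$ that it represents generates $\pi_1(C)$ together with $\Lambda$. Multiply $g$ on both sides by elements of $\Lambda$ so that its reduced word begins and ends with nonzero powers of $\gamma$. The factors are torsion free, so the same is true of every nonzero power of $g$. Hence there is no cancellation between the terms of an alternating product of nonzero powers of $g$ and nontrivial elements of $\Lambda$. It follows that $\gamma$ is a power of $g$, and so $g=\gamma^{\pm1}$.
\end{proof}

\subsection{Ford domains and dual edges}

We use coordinates $(z,t)\in\CC\times(0,\infty)$ on $\HH^3$, and write $\overline{\HH}{}^3$ for the union of $\HH^3$ with its sphere at infinity. For a closed horoball $K$, let $d_K$ denote signed distance from $\partial K$, negative inside $K$. If $K$ has center $z_K\in\CC$ and Euclidean diameter $1/w_K$, then
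\begin{equation}\label{eq:q}
q_K(z,t):=t\,e^{d_K(z,t)}=w_K\bigl(|z-z_K|^2+t^2\bigr).
\end{equation}
For horoballs with disjoint interiors, set $\lambda(K,K')=e^{d(K,K')/2}\ge 1$. If both have diameter $1$, this is the Euclidean distance between their centers.

Let $\Gamma$ be a Kleinian group. By a \emph{cusp group} we mean a parabolic subgroup $\Lambda\cong\ZZ^2$ that is the full stabilizer of its fixed point. Let $H$ be a horoball centered at that point. The \emph{cell} of a horoball $K\in\Gamma H$ is
\[
V(K)=\{x\in\HH^3 : d_K(x)\le d_{K'}(x)\text{ for all }K'\in\Gamma H\}.
\]
The cells are convex polyhedra. They form a locally finite tiling of $\HH^3$ that does not depend on the size of $H$. The cell $V(H)$ is the equivariant Ford domain of \cite{lp}.

Two horoballs are \emph{adjacent} if their cells share a 2--dimensional face. The geodesic joining their centers is then the edge \emph{dual} to that face. Thus if $\tau$ lifts to an arc from $H$ to $\gamma H$, then $N(\tau)$ is the distance from $H$ to $\gamma H$ in the adjacency graph. In the language of \cite{lp}, $N(\tau)=1$ exactly when the isometric sphere of $\gamma$ is visible. Also $e^{\ell(\tau)/2}=\lambda(H,\gamma H)$ when $H$ is the largest horoball whose translates have disjoint interiors.

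We will need to control the cells of a subgroup by means of a larger group.

\begin{define}\label{def:sep}
Let $G$ be a Kleinian group with cusp group $\Lambda$ and horoball $H$. Let $G'$ be a subgroup containing $\Lambda$, and fix $\gamma\in G'\setminus\Lambda$. For $K\in GH$, let $U(K)$ be the closure in $\overline{\HH}{}^3$ of the convex set
\[
\{x\in\HH^3: d_K(x)\le d_{K'}(x)\text{ for all }K'\in G'H\}.
\]
For an integer $k\ge2$, we say $(G,G')$ is \emph{$k$--separated} if the following hold.
\begin{enumerate}
\item[(i)] Whenever $H=K_0,K_1,\dots,K_N=\gamma H$ lie in $GH$ and $U(K_{i-1})$ meets $U(K_i)$ for each $i$, we have $N\ge 2k/3$.
\item[(ii)] The size of $H$ can be chosen so that its distinct $G$--translates are disjoint and $\lambda(H,\gamma H)<4k+2$.
\end{enumerate}
A group $\Gamma$ is \emph{$k$--separated} if $(\Gamma,\Gamma)$ is.
\end{define}

Condition (i) does not depend on the size of $H$. When $G'=G$, the sets $U(K)$ are the closures of the cells. So if $\Gamma$ is $k$--separated, the arc $\tau$ from $H$ to $\gamma H$ satisfies
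\begin{equation}\label{eq:sep}
N(\tau)\ \ge\ \frac{2k}{3}\ >\ \frac{4k+2}{8}\ >\ \frac18\,e^{\ell(\tau)/2}.
\end{equation}

\subsection{Dehn filling and limits of cells}

Let $G$ be a Kleinian group. We say that homomorphisms $\rho_m\colon G\to\PSL(2,\CC)$ with discrete images \emph{converge strongly} if $\rho_m(g)\to g$ for all $g\in G$, and
\begin{equation}\label{eq:strong}
\begin{gathered}
\text{for each compact $Z\subset\PSL(2,\CC)$ there is a finite $J\subset G$}\\
\text{such that $\rho_m(G)\cap Z\subset\rho_m(J)$ for all large $m$.}
\end{gathered}
\end{equation}
This is a restatement of algebraic together with geometric convergence. We use the hyperbolic Dehn filling theorem in the following form. See \cite[Chapter 5]{thurston} and \cite[Chapter E]{bp}, and \cite[Appendix B]{boileau} for orbifolds.

\begin{theorem}[Thurston]\label{thm:filling}
Let $\HH^3/G$ be a finite volume manifold. For each cusp in a fixed subset of its cusps, choose a sequence $s_m$ in the cusp group tending to infinity. For large $m$, the orbifold obtained by filling along the $s_m$ is hyperbolic of finite volume, and its cusps are the unfilled ones. It is a manifold if the $s_m$ are primitive. The holonomies $\rho_m\colon G\to\PSL(2,\CC)$, whose kernels are normally generated by the $s_m$, can be chosen to converge strongly.

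If $s_m=\mu e^{p_m}$ for a fixed basis $\mu,e$ of a cusp group, then the complex length $v_m$ of $\rho_m(e)$, chosen to tend to $0$, satisfies $p_m^2v_m^2\to-4\pi^2$.
\end{theorem}

The last statement comes from the filling equation $u_m+p_mv_m=\pm2\pi i$, in which the complex length $u_m$ of $\rho_m(\mu)$ tends to $0$.

In the next two lemmas, $\rho_m$ converges strongly, $\Lambda<G$ is a cusp group with horoball $H$, and $\rho_m(\Lambda)$ is parabolic. We let $H_m\to H$ be horoballs centered at the fixed points of the groups $\rho_m(\Lambda)$.

\begin{lemma}\label{lemma:horoballs}
For each compact $Z\subset\HH^3$ there is a finite $J\subset G$ such that, for large $m$, every $\rho_m(G)$--translate of $H_m$ meeting $Z$ is $\rho_m(g)H_m$ for some $g\in J$. If distinct translates of $H$ are disjoint, then so are distinct translates of $H_m$, for large $m$.
\end{lemma}

\begin{proof}
By \eqref{eq:strong}, boundedly many elements of $\rho_m(G)$ move some point of $Z$ a distance at most $1$. A point deep inside a translate of $H_m$ is moved less than $1$ by many parabolics. So points of $Z$ lie at bounded depth in the translates that contain them.

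Suppose $x\in Z\cap hH_m$, with $h\in\rho_m(G)$. Then $h^{-1}x$ is a bounded distance from $\partial H_m$. After multiplying $h$ on the right by an element of $\rho_m(\Lambda)$, we may assume $h^{-1}x$ lies in a fixed compact set. Then $h$ lies in a fixed compact subset of $\PSL(2,\CC)$, and \eqref{eq:strong} gives the first statement.

For the second, suppose that for infinitely many $m$ some other translate meets $H_m$. It meets $\partial H_m$, and using $\rho_m(\Lambda)$ we may assume that it does so in a fixed compact set. Along a subsequence it is $\rho_m(g)H_m$ for a fixed $g\notin\Lambda$. Then $gH$ meets $H$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lemma:stable}
If $(G,G')$ is $k$--separated, then for large $m$ the group $\rho_m(G')$ is $k$--separated, with respect to $\rho_m(\Lambda)$ and $\rho_m(\gamma)$.
\end{lemma}

\begin{proof}
Condition (ii) follows from Lemma \ref{lemma:horoballs}. Suppose (i) fails for infinitely many $m$. After passing to a subsequence, there is a fixed $N<2k/3$, and there are horoballs $H_m=K_0^m,\dots,K_N^m=\rho_m(\gamma)H_m$ in $\rho_m(G')H_m$, such that the closures $V_i^m$ of their cells meet consecutively. We may assume each $V_i^m$ converges in the Hausdorff topology to a set $V_i\subset\overline{\HH}{}^3$. Consecutive sets $V_i$ meet. Each is convex in the Klein model, so it is either a single point at infinity or the closure of $V_i\cap\HH^3$.

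Suppose $V_i$ meets $\HH^3$, and take a bounded sequence $x_m\in V_i^m$. Since $d_{K_i^m}(x_m)\le d_{H_m}(x_m)$, the horoballs $K_i^m$ meet a fixed compact set. By Lemma \ref{lemma:horoballs} we may assume $K_i^m=\rho_m(g_i)H_m$ for a fixed $g_i\in G$. For each $g\in G'$ we have $d_{K_i^m}\le d_{\rho_m(g)H_m}$ on $V_i^m\cap\HH^3$. Taking limits gives $V_i\subset U(g_iH)$.

We also have $V_0\subset U(H)$ and $V_N\subset U(\gamma H)$. This follows from the previous paragraph, unless the set is a single point, in which case it is the center of the horoball. Finally, if $V_i$ is a single point and $0<i<N$, then its two neighbors meet, and we may delete it from the list. Deleting such sets one at a time leaves a chain that contradicts (i) for $(G,G')$.
\end{proof}

\section{Paths of dual edges}\label{sec:upper}

Here we prove Theorem \ref{thm:upper}. Since $\lambda\ge1$, it is a consequence of the following statement, in which no group appears. Cells and adjacency are defined for any family of horoballs just as for an orbit.

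\begin{prop}\label{prop:upper}
Let $H$ and $H'$ be distinct members of a family of horoballs in $\HH^3$ with disjoint interiors. There is a sequence $H=K_0,\dots,K_N=H'$ of consecutively adjacent members with
\[
\sum_{i=1}^N\lambda(K_{i-1},K_i)\le 7\,\lambda(H,H').
\]
\end{prop}

\begin{proof}
The family and its cells are locally finite, because the interiors are disjoint. Put $u_K=e^{d_K}$ and $u=\min_Ku_K$. Each $u_K$ satisfies $\Delta u_K=3u_K$.

Let $F$ be a face shared by the cells of $K$ and $K'$, and write $\lambda_F=\lambda(K,K')$. After an isometry, $u_K=\lambda_F/t$ and $u_{K'}=\lambda_F(|z|^2+t^2)/t$, and $F$ lies on the unit hemisphere. So the hyperbolic normal derivative of $u_K-u_{K'}$ along $F$, in the direction leaving $V(K)$, is the constant $2\lambda_F$. Apply Green's formula on each cell and add. For every smooth compactly supported function $\varphi$, we obtain
\begin{equation}\label{eq:green}
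\sum_F\lambda_F\int_F\varphi\,dA=\frac12\int_{\HH^3}u\,(3\varphi-\Delta\varphi)\,dV.
\end{equation}

Write $\lambda=\lambda(H,H')$. Take cylindrical coordinates about the geodesic joining the centers of $H$ and $H'$, so that the metric is
\[
dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,ds^2,
\]
with $s=0$ midway between the two horoballs. Set $x=\cosh r$. Then $dV=x\,dx\,d\theta\,ds$, and $u\le\min(u_H,u_{H'})=\lambda xe^{-|s|}$. Let $\varphi=(2/\pi)x^{-5}$. This has integral $1$ over the plane $\Pi=\{s=0\}$. Using $\Delta\varphi=\varphi_{rr}+(\coth r+\tanh r)\varphi_r$, we compute
\[
3\varphi-\Delta\varphi=(25x^{-2}-12)\,\varphi .
\]

Equation \eqref{eq:green} holds for this $\varphi$. To see this, multiply $\varphi$ by cutoff functions increasing to $1$, with uniformly bounded gradients and Laplacians. The left side converges monotonically. The integrand on the right is dominated by a constant times $u\varphi$, which is integrable. Discarding the region where $25x^{-2}<12$, we find
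\[
\sum_F\lambda_F\int_F\varphi\,dA\ \le\ 4\lambda\int_1^{5/\sqrt{12}}\bigl(25x^{-5}-12x^{-3}\bigr)\,dx\ =\ \frac{169}{25}\,\lambda\ <\ 7\lambda .
\]

For $p\in\Pi$, consider the curve through $p$ on which $r$ and $\theta$ are constant. Its ends lie in the interiors of $H$ and $H'$. For almost every $p$, it misses the edges of the tiling and is transverse to the faces. It then passes through a finite sequence of cells of adjacent horoballs, from $H$ to $H'$. Let $f(p)$ be the sum of $\lambda_F$ over its crossings. Projection to $\Pi$ along these curves does not increase area, so
\[
\int_\Pi f\varphi\,dA\le\sum_F\lambda_F\int_F\varphi\,dA<7\lambda .
\]
Hence $f(p)<7\lambda$ for some $p$.
\end{proof}

\section{Examples built from octahedra}\label{sec:examples}

Fix $k\ge2$. In this section we construct $k$--separated pairs. We begin with manifolds in which the large horoballs can be listed exactly, and then change the sizes of these horoballs by Dehn filling.

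\subsection{Paths of pants decompositions}

We recall a construction of Agol \cite{agol:small}. Let $F$ be a four--punctured sphere, and let $e_0,e_1$ be simple closed curves on $F$ with geometric intersection number two. A \emph{block} is the manifold
\[
(F\times[0,1])\setminus(e_0\times\{0\}\,\cup\,e_1\times\{1\}).
\]
View $F$ as the double of a square with its corners removed, and $e_0,e_1$ as the doubles of the two midlines. The block is then the double, along the four vertical faces, of a cube with six arcs removed. Shrinking these arcs to ideal vertices turns the cube into an ideal octahedron. Color the four vertical faces white and the other four faces black.

Make the octahedron regular, with the symmetric choice of horoballs at its vertices that are tangent along its edges. We call these horoballs \emph{standard}. They cut out unit squares. The black faces double to four totally geodesic thrice--punctured spheres, which form the boundary of the block. Every edge of the octahedron is a \emph{seam} of one of these spheres, that is, a simple geodesic joining distinct punctures. Each of the six cusps of the block has cross section an annulus of circumference $2$ and height $1$.

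Now let $P$ be a compact pair of pants, $W=P\times[-1,1]$, and $S=\partial W$. Let $a,b,c\subset S$ be the components of $\partial P\times\{0\}$. Let $\PP_0=\{a,b,c\},\PP_1,\dots,\PP_r$ be pants decompositions of $S$. Assume that consecutive ones share two curves, whose complement is a four--punctured sphere, and that their remaining curves have intersection number two. Attach a collar $S\times[0,r]$ to $W$ along $S\times\{0\}$. Remove all the sets
\[
\PP_j\times\{j\}\qquad\text{and}\qquad(\PP_j\cap\PP_{j+1})\times[j,j+1],
\]
and call the result $Y(\PP_0,\dots,\PP_r)$. Each component of the removed set is a circle or a vertical annulus.

The part between levels $j$ and $j+1$ is a block. What remains of $W$ is a product between the two pants at level $0$, and we collapse it. A homeomorphism between thrice--punctured spheres is isotopic to an isometry, which matches seams and standard horoballs. So $Y(\PP_0,\dots,\PP_r)$ is a complete hyperbolic manifold with geodesic boundary, tiled by regular ideal octahedra.

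Choose a curve $d\subset S\setminus(a\cup b)$ that meets $c$ twice and separates $a$ from $b$ in $S$. Choose a nonseparating curve $b^*\subset S\setminus(a\cup c)$ that has intersection number two with $b$. Put
\[
\begin{aligned}
\PP_{2j}&=\{a,b,c\} &&(0\le j\le k),\\
\PP_{2j-1}&=\{a,b,d\} &&(1\le j\le k),\\
\PP_{2k+1}&=\{a,b^*,c\}.
\end{aligned}
\]

\begin{example}\label{ex:one}
Continue this path by $\PP_{2k+2}=\{a,b^*,c^*\}$ and $\PP_{2k+3}=\{a^*,b^*,c^*\}$, with $c^*$ and $a^*$ nonseparating. Let $Y_1^-=Y(\PP_0,\dots,\PP_{2k+3})$, and let $Y_1$ be its double. Three cusps of $Y_1$ cross the mirror, namely those of $a^*$, $b^*$, and $c^*$.
\end{example}

\begin{example}\label{ex:two}
Let $Y_2$ be the double of $Y(\PP_0,\dots,\PP_{2k+1})$. We view it as a subset of $W\cup(S\times[0,4k+2])\cup\overline W$, where a bar denotes mirror image. The cusps crossing the mirror are those of $a\times[0,4k+2]$, of $c\times[2k,2k+2]$, and of $b^*\times\{2k+1\}$.
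\end{example}

The first example will give compression bodies, and the second will give knots. Let $Y=\HH^3/G$ be either one. Denote by $A$, $B$, and $E_j$, for $0\le j\le k$, the cusps containing $a\times\{0\}$, $b\times\{0\}$, and $c\times\{2j\}$. These are all distinct. Let $\sigma$ be the seam from $B$ to $A$ at level $0$.

\subsection{Rows of horoballs}

Place a standard horoball of $B$ at $\{t\ge1\}$, with cusp group $\Lambda_B$, so that the curve $b$ acts by $b(z)=z+2$. Let $H$ be the standard horoball of $A$ at the other end of a lift of $\sigma$. We take its center to be $0$, and denote its cusp group by $\Lambda_A$. For $i\in\ZZ$, let $\|i\|\in\{0,\dots,k\}$ be the distance from $i$ to $(2k+1)\ZZ$.

\begin{lemma}\label{lemma:rows}
The group $\Lambda_B$ has a basis $b,\gamma$, where $\gamma(z)=z+\omega$ with $\im\omega=4k+1$ and $|\re\omega|\le1$. The translates of $H$ of diameter $1$ fall into \emph{rows} $R_i$, $i\in\ZZ$, with the following properties.
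\begin{enumerate}
\item Each row is one orbit of $\langle b\rangle$, and $R_{i+2k+1}=\gamma R_i$. For $|i|\le k$, the centers of $R_i$ lie on the line $\im z=2i$.
\item The vertical geodesic to a horoball of $R_i$ covers a seam of a thrice--punctured sphere whose punctures lie in $A$, $B$, and $E_{\|i\|}$.
\end{enumerate}
All other standard horoballs of $A$, and all those of $\overline B$, have diameter at most $1/2$.
\end{lemma}

\begin{proof}
The octahedra with a vertex at infinity cut out the unit square tiling of $\CC$. A standard horoball of diameter $1$ is centered at each vertex of this tiling. Any other standard horoball centered in $\CC$ has its center within $1/\sqrt2$ of a vertex, and does not overlap the horoball there. So its diameter is at most $1/2$.

The cusp torus of $B$ has two annuli in each of the first $2k$ blocks, and one annulus in the next block. These $4k+1$ annuli are stacked cyclically. The circles between them lie in pants at levels
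\[
0,\ 1,\ \dots,\ 2k-1,\ 2k,\ 2k,\ 2k-1,\ \dots,\ 1,
\]
in this order. This gives $\omega$. It also shows that the lines $\im z=\pm j$ cover circles at level $j$, for $0\le j\le2k$.

Each circle contains two vertices of the tiling, one for each seam leaving that puncture of the pants. At level $2j$, these seams lead to $A$ and to $E_j$. At an odd level, the pants has boundary curves $b,b,d$, and neither seam leads to $A$ or to $\overline B$. The lemma follows.
\end{proof}

\subsection{Changing the sizes of the rows}

The cusp of a removed circle or annulus $e\times[i,j]$ has a basis consisting of a meridian $\mu$ and a level copy of $e$. We call filling along $\mu e^p$ a \emph{$p$--twist}. With consistent orientations, it amounts to regluing a level surface by the $p$-th power of the right--handed Dehn twist about $e$. The mirror image of a $p$--twist is a $(-p)$--twist.

For a large integer $n$, set
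\[
n_j=\bigl\lfloor n/\sqrt{j+1}\bigr\rfloor,\qquad \eps=\frac{\pi^2}{4n^2}.
\]
Perform an $n_j$--twist on each $E_j$, and an $n$--twist on each of the $k$ cusps $d\times\{2j-1\}$. Whenever one of these cusps is distinct from its mirror image, fill the mirror image along the mirror image slope. In the case of $Y_2$, where $E_k$ is its own mirror image, also perform a $(-n_k)$--twist on the cusp of $b^*$. Call the result $X_n=\HH^3/G_n$.

Theorem \ref{thm:filling} applies as $n\to\infty$. We keep the names $b$, $\gamma$, $\Lambda_A$, $\Lambda_B$ for the images in $G_n$. Normalize so that $b(z)=z+2$ and $\Lambda_A$ fixes $0$. Let $H_n$ be the horoball at $0$ on whose boundary $a$ has translation length $2$. Then $H_n\to H$. Each translate of $H$ determines a translate of $H_n$, so we may continue to speak of the rows $R_i$. Below, $o(1)$ refers to $n\to\infty$ with $k$ fixed.

\begin{lemma}\label{lemma:sizes}
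For large $n$, the following hold in $X_n$.
\begin{enumerate}
\item The centers of $R_i$ lie on a line $\im z=y_i$. Here $y_i=2i+o(1)$ for $|i|\le k$, and $y_{i+2k+1}-y_i=4k+1+o(1)$ is independent of $i$.
\item The horoballs of $R_i$ have diameter $1/w_{\|i\|}$, where
\[
w_j=1-(j+1+o(1))\,\eps .
\]
\item All other translates of $H_n$ have diameter at most $2/3$. So do the horoballs of $\overline B$, if their size is chosen to converge to the standard one.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from algebraic convergence.

For (3), move a horoball of diameter greater than $2/3$ by $\Lambda_B$ so that it meets a fixed compact set. By Lemma \ref{lemma:horoballs}, it is the deformation of one of finitely many standard horoballs. For large $n$ that horoball has diameter greater than $1/2$, so it lies in a row by Lemma \ref{lemma:rows}.

For (2), let $K\in R_i$ and $j=\|i\|$. The group of the thrice--punctured sphere in Lemma \ref{lemma:rows} is generated by $b$ and a conjugate $a_K$ of $a^{\pm1}$ preserving $K$, with the sign chosen so that $ba_K$ represents the curve $c$ in $E_j$. Both generators remain parabolic in $G_n$. Lift them to matrices of trace $2$, and let $s$ be the lower left entry of $a_K$. Then $\operatorname{tr}(ba_K)=2+2s$. Before filling, this trace is $-2$. So after filling it is $-2\cosh(v/2)$, where $v\to0$ is the complex length of $ba_K$.

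The translation length of $a_K$ on $\partial K$ is $|s|$ times the diameter of $K$, and it equals $2$. Therefore
\[
w_K=\frac{|s|}{2}=\frac{|1+\cosh(v/2)|}{2}=1+\frac{\re v^2}{16}+O(|v|^4).
\]
This depends only on $j$. By Theorem \ref{thm:filling}, $v^2=-(4\pi^2+o(1))/n_j^2$, which gives (2).
\end{proof}

Thus the rows grow as we move from $R_0$ toward $R_{\pm k}$. The next result shows that this confines the cells near $H_n$.

\begin{prop}\label{prop:sep}
Let $n$ be large. Let $G'\le G_n$ contain $\Lambda_A$ and $\gamma$, and suppose $G'H_n$ contains all the rows. Then $(G_n,G')$ is $k$--separated.
\end{prop}

\begin{proof}
In $Y$ we have $\lambda(H,\gamma H)=|\omega|<4k+2$. Shrinking $H$ slightly and applying Lemma \ref{lemma:horoballs} gives condition (ii) of Definition \ref{def:sep}.

For condition (i), write $y=\im z$, and define
\[
\eta(z,t)=|y|+\tfrac14\eps t^2,\qquad \psi=\min(\eta,2k),\qquad \psi(\infty)=2k .
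\]
We will show that $\psi$ varies by at most $3$ on each set $U(K)$. At a point of $U(K)\setminus\{\infty\}$, the function $q_K$ of \eqref{eq:q} is at most $q_{K'}$ for every $K'$ in a row.

Suppose first that $K$ is not in a row, so $w_K\ge3/2$. Every $z\in\CC$ is within $\sqrt3$ of the center of some horoball $K'$ in a row, and $w_{K'}\le1$. So on $U(K)\cap\HH^3$,
\[
\tfrac32\bigl(|z-z_K|^2+t^2\bigr)\le3+t^2 .
\]
Hence $|z-z_K|^2\le2$ and $t^2\le6$. Thus $\infty\notin U(K)$, and $\psi$ varies on $U(K)$ by at most $2\sqrt2+3\eps/2<3$.

To treat the rows, we work in the region $Z=\{\eta\le2k\}$. There $|y|\le2k$ and $\eps t^2\le8k$, so the error terms below are uniform on $Z$. Put
\[
q_0=y^2+(1-\eps)t^2,\qquad g(r)=4r(r-\eta),
\]
so that
\[
q_0+g(r)=(|y|-2r)^2+\bigl(1-(r+1)\eps\bigr)t^2 .
\]
Given a point of $Z$ and $0\le r\le k$, take whichever of $R_{\pm r}$ has index of the same sign as $y$. This row contains a horoball $K'$ with $|\re(z-z_{K'})|\le1$. By Lemma \ref{lemma:sizes},
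\begin{equation}\label{eq:above}
q_{K'}\le q_0+g(r)+1+o(1).
\end{equation}
In the other direction, let $K\in R_i$ and $r=\|i\|$. If $|i|\le k$, then
\begin{equation}\label{eq:below}
q_K\ge q_0+g(r)-o(1).
\end{equation}
If $|i|>k$, then $|y_i|\ge4k+1-2r-o(1)$. Since
\[
(4k+1-2r-|y|)^2-(|y|-2r)^2=(4k+1-4r)(4k+1-2|y|),
\]
and both factors are at least $1$, we get
\begin{equation}\label{eq:far}
q_K\ge q_0+g(r)+(4k+1-2|y|)-o(1).
\end{equation}

Now consider a point of $U(K)\cap Z$. If $|i|>k$, then \eqref{eq:above} and \eqref{eq:far} give $|y|\ge2k-o(1)$. If $|i|=r\le k$, then \eqref{eq:above} and \eqref{eq:below} give $g(r)\le g(r')+1+o(1)$ for all $r'\in\{0,\dots,k\}$. Take $r'=r\pm1$, and use $g(r+1)-g(r)=4(2r+1-\eta)$. For large $n$ this yields
\begin{equation}\label{eq:eta}
\eta\ge2r-\tfrac32,\qquad\text{and}\qquad \eta\le2r+\tfrac32\quad\text{if }r<k .
\end{equation}
The first inequality is trivial when $r=0$.

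It follows that $2k-\frac32\le\psi\le2k$ on all of $U(K)$ when $|i|\ge k$. Suppose $|i|=r<k$. The set $U(K)\cap\HH^3$ is connected, and it contains the points just above the center of $K$, which lie in $Z$. By \eqref{eq:eta}, it misses the level set $\eta=2k$. So it is contained in $Z$. Comparing $K$ with $b^{\pm1}K$ shows that $|\re(z-z_K)|\le1$ on it. Hence $\infty\notin U(K)$, and $|\psi-2r|\le\frac32$ on $U(K)$.

So $\psi$ varies by at most $3$ on every $U(K)$. Moreover $\psi\le\frac32$ on $U(H_n)$, and $\psi\ge2k-\frac32$ on $U(\gamma H_n)$, since $\gamma H_n\in R_{2k+1}$. Given a chain $K_0,\dots,K_N$ as in Definition \ref{def:sep}, choose points $x_i\in U(K_{i-1})\cap U(K_i)$. Then
\[
2k-3\le\psi(x_N)-\psi(x_1)\le3(N-1),
\]
and so $N\ge2k/3$.
\end{proof}

\section{Dehn fillings and tunnels}\label{sec:tunnels}

We now fix a large $n$ and fill the cusp $B$ of $X_n$ along $b\gamma^m$. The core of this filling is represented by $\gamma$, and the arc from $H_n$ to $\gamma H_n$ will become a tunnel.

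\subsection{Core tunnels of compression bodies}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $Y=Y_1$. Then $X_n$ is the double of the manifold $X_n^-$ obtained by twisting $Y_1^-$. Folding the double onto $X_n^-$ gives a retraction of $G_n$ onto the subgroup $G'=\pi_1(X_n^-)$. The seams that define the rows lie in $Y_1^-$, so $G'H_n$ contains all the rows. By Proposition \ref{prop:sep}, $(G_n,G')$ is $k$--separated.

We first identify $G'$. Shrink the removed annuli of $A$ and $B$ down to level $0$, and push them along $P\times\{0\}$ to curves $a'$ and $b'$ inside $W$. Then $W$ is a regular neighborhood of the graph $a'\cup\sigma\cup b'$. Shrink the annuli that meet the boundary into the boundary, and shrink the annulus of $E_k$ to a circle. All the twists now take place on level curves in a collar of the boundary, and such twists leave the collar a product. So, apart from three curves removed from its boundary, $X_n^-$ is homeomorphic to $W\setminus(a'\cup b')$. Hence
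\[
G'=\Lambda_A*\Lambda_B .
\]

Fill $B$ along $b\gamma^m$, and fill $\overline B$ along the mirror image slope. Each of the three cusps crossing the mirror has cross section the double of an annulus. Let $\mu$ be the double of an arc spanning that annulus, and fill along $\mu^m$. For large $m$ we obtain a finite volume hyperbolic orbifold whose only cusps are $A$ and $\overline A$. Let $\rho_m$ be its holonomy, and set $\Gamma=\rho_m(G')$. By Lemma \ref{lemma:stable}, $\Gamma$ is $k$--separated for large $m$.

The folding map kills each $\mu$, and takes the slope on $\overline B$ to the slope on $B$. So it induces a homomorphism
\[
f\colon\rho_m(G_n)\longrightarrow G'/\langle\!\langle b\gamma^m\rangle\!\rangle=\Lambda_A*\langle\gamma\rangle .
\]
This is a left inverse to the natural map from $\Lambda_A*\langle\gamma\rangle$ onto $\Gamma$. Therefore $\Gamma=\Lambda_A*\langle\gamma\rangle\cong\ZZ^2*\ZZ$, and $f$ is a retraction onto $\Gamma$.

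By tameness \cite{agol:tame, cg} and the covering theorem \cite{canary}, a finitely generated subgroup of a finite covolume Kleinian group is either geometrically finite or virtually the group of a fiber surface. Since $\Gamma$ contains $\ZZ^2$, it is geometrically finite. Any parabolic $g\in\Gamma$ is conjugate in $\rho_m(G_n)$ into the cusp group of $A$ or of $\overline A$. Applying $f$, we see that $g=f(g)$ is conjugate in $\Gamma$ into $\Lambda_A$. So $\Gamma$ gives a minimally parabolic geometrically finite structure on $C$.

Representations of $\Gamma$ that are close to the inclusion and keep $\Lambda_A$ parabolic again give such structures \cite{marden}. If they converge to the inclusion, they converge strongly \cite{jm}. So by Lemma \ref{lemma:stable}, every structure in some neighborhood of $\Gamma$ is $k$--separated.

In each of these structures, Lemma \ref{lemma:core} shows that the core tunnel $\tau$ lifts to an arc joining the horoball of $\Lambda_A$ to its image under $\gamma$. By \eqref{eq:sep}, we have $N(\tau)\ge2k/3$ and $N(\tau)>\frac18e^{\ell(\tau)/2}$. Theorem \ref{thm:upper} then gives $e^{\ell(\tau)/2}\ge2k/21$, so $\ell(\tau)>L$ when $k$ is large.
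\end{proof}

Note that $k=2$ already gives $N(\tau)\ge2$, and hence a counterexample to Conjecture \ref{conj:lp}.

\subsection{Unknotting tunnels of knots}

From now on $Y=Y_2$, so $X_n$ has three cusps, $A$, $B$, and $\overline B$. The mirror image of $X_n$ is obtained by changing the signs of two twists, and signs played no role in Lemma \ref{lemma:sizes}. So everything we prove about $B$ holds equally for $\overline B$.

To list all tunnels of our knots, we use the genus two case of a theorem of Futer and Purcell. A \emph{longitude} for a slope is a slope meeting it once.

\begin{theorem}[{\cite[Theorem 1.1]{fp}}]\label{thm:fp}
Let $X$ be an orientable finite volume hyperbolic 3--manifold. Choose disjoint horoball neighborhoods of some of its cusps, and a slope on each. Suppose each slope has length greater than $6\pi$, and all its longitudes have length greater than $6$. Then every genus two Heegaard surface of the filled manifold is isotopic to a Heegaard surface of $X$.
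\end{theorem}

The proof in \cite{fp} relies on the minimal surface theorem announced by Pitts and Rubinstein, for which see \cite{kls}. We use Theorem \ref{thm:fp} only to rule out tunnels other than the two that we construct.

The next lemma adapts the length and symmetry arguments of Adams for tunnels between distinct cusps \cite{adams}.

\begin{lemma}\label{lemma:generate}
Let $n$ be large. If two cusp groups belonging to different cusps of $X_n$ generate $G_n$, then the pair is conjugate to $\{\Lambda_A,\Lambda_B\}$ or to its mirror image.
\end{lemma}

\begin{proof}
By symmetry, we may assume one group is $\Lambda_B$. Let the other be $\Lambda$. It belongs to $A$ or $\overline B$, and preserves a horoball $K$ of the size used in Lemma \ref{lemma:sizes}, with center $p\in\CC$ and diameter $h$. In $Y$, each of the three cusp tori is a stack of at least two annuli of circumference $2$ and height $1$. So for large $n$, nontrivial elements of $\Lambda_B$ and $\Lambda$ have translation length at least $1.9$ on $\{t=1\}$ and on $\partial K$, respectively.

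Suppose $h\le2/3$. The isometric circle of a nontrivial element of $\Lambda$ passes through $p$ and has radius at most $h/1.9$. So it lies in the closed disk $D$ of radius $3/4$ about $p$, and each such element maps the exterior of $D$ into $D$. The translates of $D$ under $\Lambda_B$ are disjoint. By induction on word length, the orbit of $\infty$ under $\langle\Lambda,\Lambda_B\rangle$ lies in $\{\infty\}\cup\Lambda_BD$. This orbit is not dense in the sphere, which is impossible because $X_n$ has finite volume.

Hence $K$ lies in some row $R_i$, by Lemma \ref{lemma:sizes}. The rotation $z\mapsto2p-z$ conjugates every element of $\Lambda$ and of $\Lambda_B$ to its inverse, so it normalizes $G_n$. It preserves $K$, hence the orbit $G_nK$, and it preserves diameters. So it permutes the rows, reversing their order and fixing $R_i$. Thus $R_{i-1}$ and $R_{i+1}$ have the same diameter. The numbers $w_0,\dots,w_k$ are distinct for large $n$, so $\|i-1\|=\|i+1\|$. This forces $i\equiv0\pmod{2k+1}$. Then $K\in\Lambda_BH_n$, as required.
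\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knots}]
Let $M_m$ be obtained from $X_n$ by filling $B$ along $b\gamma^m$ and $\overline B$ along $\bar b\bar\gamma^{m+1}$. For large $m$ it is hyperbolic, with holonomy $\rho_m$.

First we show that $M_m$ is a knot complement in $S^3$. Filling $A$ along the slope $a$ attaches 2--handles to $W$ and $\overline W$ along $a$, and compresses each level surface to a torus $T$. This turns $W$ and $\overline W$ into solid tori, with cores isotopic to $b$ and $\bar b$. So filling $X_n$ along $a$ gives a thickened torus, modified by twists on level curves, and the result is again a thickened torus. On $T$ the curve $d$ is trivial, and $c$ and $b^*$ are parallel. The twists on $E_j$ and $\overline E_j$ cancel for $j<k$, and the twist on $E_k$ cancels the twist on $b^*$. So $b$ and $\gamma$ are homologous to $\bar b$ and $\bar\gamma$ in the thickened torus. The two filling slopes therefore meet once, and filling $M_m$ along $a$ gives $S^3$.

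Next, push $A$ and $B$ into $W$ as in the proof of Theorem \ref{thm:main}, and push $\overline B$ into $\overline W$. A level surface then splits $M_m$ into a $(1;2)$--compression body and a handlebody. So the knot has tunnel number one.

Let $\tau_0$ be the arc in $M_m$ joining the horoball of $\rho_m(\Lambda_A)$ to its image under $\rho_m(\gamma)$. Let $\bar\tau_0$ be the corresponding arc defined from $\overline B$. Apply Proposition \ref{prop:sep} with $G'=G_n$, and then Lemma \ref{lemma:stable}. For large $m$, both $\tau_0$ and $\bar\tau_0$ satisfy \eqref{eq:sep}. By Theorem \ref{thm:upper}, both have length greater than $L$ when $k$ is large.

It remains to show that every unknotting tunnel $\tau$ of $M_m$ is homotopic to $\tau_0$ or $\bar\tau_0$. By Lemmas \ref{lemma:horoballs} and \ref{lemma:sizes}, the horoball $\{t\ge4/3\}$ and its counterpart for $\overline B$ give disjoint embedded cusp neighborhoods in $X_n$. On these, every slope other than $b$ and $\bar b$ has length at least $\frac34(4k+1)-o(1)>6$. For large $m$, the filling slopes are longer than $6\pi$, and $b$ and $\bar b$ are not longitudes for them. So Theorem \ref{thm:fp} applies. The Heegaard surface determined by $\tau$ is isotopic to a Heegaard surface of $X_n$.

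A genus two compression body has at most two tori in its negative boundary. So one side $Q$ of this splitting of $X_n$ contains exactly two of the three cusps. Its fundamental group is the free product of two cusp groups, and it surjects onto $G_n$. By Lemma \ref{lemma:generate}, up to symmetry, these groups are $\Lambda_A$ and $\Lambda_B$. Filling $B$ turns $Q$ into the compression body with core tunnel $\tau$, and turns its fundamental group into $\Lambda_A*\langle\gamma\rangle$. By Lemma \ref{lemma:core}, $\tau$ is homotopic to $\tau_0$.
\end{proof}

\end{document}
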